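\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Seeds}{\textnormal{\textsc{Seeds}}}
\newcommand{\NextSeed}{\textnormal{\textsc{NextSeed}}}

\begin{document}

\title{Seeds in Dynamic and Compressed Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seed of a string is a factor that covers some superstring of it. Crochemore et al.\ asked whether queries about the seeds of a factor of a static text can be answered in polylogarithmic time. We show that this is possible even in a text that undergoes insertions, deletions and substitutions. With polylogarithmic update time, we find the shortest seed of any factor, or all its seeds of a given length, in polylogarithmic time. We also compute the shortest seed of a grammar-compressed string in time near-linear in the size of the grammar. Both results rest on a combinatorial theorem which yields, for every string, a summary of $\Oh(\log n)$ words that can be composed under concatenation. Under the OMv conjecture, two natural extensions are impossible. If cut-and-paste updates are allowed, the shortest seed requires $n^{1/2-o(1)}$ time per operation, which we match. Counting all seeds under edits requires $n^{1/4-o(1)}$ time.
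\end{abstract}

\section{Introduction}
A \emph{cover} of a string $S$ is a factor whose occurrences together contain every position of $S$. A \emph{seed} of $S$ is a factor of $S$ that covers some superstring of $S$, so its copies may stick out at both ends. For example, \texttt{aba} is a seed of \texttt{baababaab}, but not a cover. These are the two basic notions of quasiperiodicity. Covers can be computed in linear time~\cite{AFI91,MS95}. Seeds were introduced, with an $\Oh(n\log n)$-time algorithm, by Iliopoulos, Moore and Park~\cite{IMP96}, and a linear-time algorithm came much later~\cite{KKRRW20}. They are harder to handle because they are tied to neither end of the string. A string can have $\Theta(n^2)$ seeds, and the representations in~\cite{IMP96,KKRRW20} have linear size.

Crochemore et al.~\cite{CIRRSWZ20} studied \emph{internal} queries, which concern factors of a preprocessed text. With the weighted ancestor structure of~\cite{BKPR21}, their solution finds the shortest cover of a factor in $\Oh(\log n)$ time after $\Oh(n\log n)$-time preprocessing. They remarked that seeds appear much harder, and left internal seed queries as an open problem.

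Less is known when the text changes or is compressed. Mitani et al.~\cite{MMSH24} compute the shortest cover after a single edit that is then undone. Covers of a string generated by a grammar of size $g$ can be found in polynomial time~\cite{Lif06}, and in time roughly quadratic in $g$~\cite{IMSIBTNS15}. Radoszewski and Zuba~\cite{RZ24} pointed out the lack of a fully dynamic algorithm for covers. They also ruled out the usual route to such algorithms: computing the shortest cover takes $\Omega(n/\log n)$ operations in the \texttt{PILLAR} model of~\cite{CKW20}. For seeds we know of no earlier dynamic algorithm with sublinear time per operation, and of no algorithm polynomial in the size of a grammar. We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textsc{Seed queries}

\smallskip\noindent\textbf{Input:} A text $T$ of length $n$, dynamic or compressed.

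\smallskip\noindent\textbf{Query:} For a factor $S$ of $T$, given by its endpoints, and $1\le\ell\le|S|$:

\smallskip
$\Seeds(S,\ell)$: the starting positions in $S$ of the leftmost occurrences of all seeds of $S$ of length $\ell$;

\smallskip
$\NextSeed(S,\ell)$: the least $\ell'\ge\ell$ such that $S$ has a seed of length $\ell'$.
\end{minipage}}
\end{center}

The length of the shortest seed is $\NextSeed(S,1)$. Alternating the two queries lists all seeds of $S$ in order of length.

\paragraph{Our results.}
We write $\Ot$ to hide factors polylogarithmic in $n$. We prove that $\Seeds(S,\ell)$ is always a union of $\Oh(1)$ intervals (Theorem~\ref{thm:query}), and we obtain the following bounds.
\begin{itemize}
\item Under insertions, deletions and substitutions of letters, updates and both queries take $\Ot(1)$ time (Theorem~\ref{thm:dynamic}). The special case without updates answers the question of~\cite{CIRRSWZ20}.
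\item The shortest seed of a string generated by a grammar of size $g$ can be computed in $\Ot(g)$ time (Theorem~\ref{thm:slp}).
\item If an update may also move a factor to another place, the shortest seed can be maintained in $\Ot(\sqrt n)$ amortized time. The exponent is optimal under the Online Matrix-Vector (OMv) conjecture (Theorems~\ref{thm:cut} and~\ref{thm:lbcut}). Covers remain polylogarithmic in this model, so here seeds are indeed harder than covers.
\item Under OMv, the total number of seeds cannot be maintained under edits in $\Oh(n^{1/4-\varepsilon})$ time (Theorem~\ref{thm:lbcount}), although the number of seeds of any given length is available in $\Ot(1)$ time.
\end{itemize}

\paragraph{Our approach.}
As in~\cite{CIRRSWZ20}, we store information about seeds in the nodes of a balanced tree over the text. There, a node for a string of length $m$ holds a structure of size $\Oh(m)$, which is too large to recompute after an edit. We replace it by a \emph{summary} of $\Oh(\log m)$ words.

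The summary describes the factors that cover a string except near its ends. We view a factor as a point $(\text{start},\text{end})$ in the plane; a geometric view of covering was used before for 2-covers~\cite{BGS24}. Our main combinatorial theorem says that, apart from highly periodic ones, the covering factors with lengths between $L$ and $2L$ form a region bounded by $\Oh(1)$ lines, however long the string is (Section~\ref{sec:structure}). The closest result we know is in~\cite{BGG18}: the covers of one length of an aperiodic biinfinite word form chains of consecutive factors, and there can be more than one chain. The constant bound lets us merge summaries any number of times without growth (Section~\ref{sec:concat}).

The two ends of the string are dealt with at query time (Section~\ref{sec:queries}). For one length this is easy. Finding the next length of a seed reduces to $\Oh(\log^2 n)$ searches for the nearest occurrence of a factor, and Section~\ref{sec:lower} shows that such searches cannot be avoided.

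\section{Preliminaries}
We use the word RAM with words of $\Omega(\log n)$ bits, and a letter fits in a word. Positions are numbered from $0$, and $X[x\dd y)=X[x]\cdots X[y-1]$. A \emph{fragment} is a factor together with its position. An occurrence is identified with its starting position. A \emph{border} of $X$ is a string that is both a prefix and a suffix of $X$; it is \emph{proper} if it is shorter than $X$. The smallest period of $X$ is $\per(X)$. The following facts are standard consequences of the periodicity lemma~\cite{FW65}.

\begin{observation}\label{obs:per}
Let $q=\per(Y)$.
\begin{enumerate}[(a)]
\item Every period of $Y$ that is at most $|Y|-q$ is a multiple of $q$.
\item Every factor of $Y$ of length at least $2q$ has smallest period $q$.
\item If $c$ is a letter and $q$ is not a period of $cY$, then $\per(cY)>|Y|-q$. The same holds for $Yc$.
\end{enumerate}
\end{observation}

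\subsection{Elementary Queries and Occurrence Queries}
The \emph{elementary queries} are those of the \texttt{PILLAR} model~\cite{CKW20}. They are access to a letter, the longest common prefix or suffix of two fragments (LCE), and internal pattern matching (IPM). The last one returns the occurrences of a fragment $P$ in a fragment of length less than $2|P|$, as an arithmetic progression. A \emph{step} is an elementary query or a word operation.

\begin{lemma}[\cite{KRRW15}]\label{lem:periods}
For a fragment $X$, in $\Oh(1)$ steps one can test whether $\per(X)\le|X|/2$ and, if so, compute $\per(X)$. In $\Oh(\log|X|)$ steps one can compute $\per(X)$ and, for every $i$, the arithmetic progression formed by the border lengths in $[2^i,2^{i+1})$.
\end{lemma}

A \emph{straight-line program} (SLP) is an acyclic grammar in which every nonterminal has one rule, producing either a letter or two nonterminals.

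\begin{lemma}\label{lem:pillar}
Elementary queries can be answered
\begin{enumerate}[(a)]
\item in $\Oh(1)$ time on a static text over a polynomial integer alphabet, after linear preprocessing~\cite{KRRW15};
\item in time polylogarithmic in the total length of a collection of strings, which is maintained within the same time under adding one-letter strings and non-destructive splits and concatenations~\cite{KK22};
\item in $\Ot(1)$ time on a text given by an SLP of size $g$, after $\Ot(g)$-time preprocessing~\cite{CKW20}.
\end{enumerate}
\end{lemma}

For a dynamic text, $n$ is an upper bound on its length. Standard global rebuilding keeps the total length in part (b) polynomial in $n$.

An \emph{occurrence query} asks for the leftmost or the rightmost occurrence of one fragment in another, with no restriction on their lengths.

\begin{lemma}[{\cite[Lemma 7]{BGK25}}]\label{lem:occ}
A text can be maintained under insertions, deletions and substitutions of letters so that updates and occurrence queries take $\Ot(1)$ time.
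\end{lemma}

\subsection{Seeds}
A \emph{copy} of $C$ in $S$ is a placement of $C$ at an integer position that agrees with $S$ wherever the two overlap. A factor of $S$ is a seed if and only if its copies cover $S$~\cite{KKRRW20}. A factor $C$ is a \emph{quasiseed} if its consecutive occurrences are at distance at most $|C|$. The next lemma restates a characterization from~\cite{IMP96,KKRRW20}.

\begin{lemma}\label{lem:seed}
Let $C$ be a factor of $S$ of length $\ell$, with $x$ letters before its first occurrence and $x'$ letters after its last occurrence. Then $C$ is a seed of $S$ if and only if it is a quasiseed, and the prefix of $S$ of length $x+\ell$ and the suffix of length $x'+\ell$ each have a period at most $\ell$.
\end{lemma}
\begin{proof}
An overhanging copy cannot reach into a hole between two occurrences, so a seed is a quasiseed. If $x>0$, position $x-1$ can only be covered by a copy at a negative position $x-\pi$ with $\pi\le\ell$, and then $\pi$ is a period of $S[0\dd x+\ell)$. Conversely, given such a period, the copies at $x-\pi,x-2\pi,\ldots$ cover the first $x$ positions. The right end is symmetric.
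\end{proof}

\subsection{Diagrams}
We identify the fragment $X[x\dd y)$ with the point $(x,y)\in\mathbb Z^2$. \emph{Row} $\ell$ consists of the points with $y-x=\ell$. A \emph{cut} is a condition of the form $x\le c$, $y\le c$ or $y-x\le c$. A set of cuts partitions the plane into \emph{faces}, the classes of points that satisfy the same cuts. A \emph{diagram} of a function on $\mathbb Z^2$ is a set of cuts such that the function is constant on each face, together with its value on each face. Its \emph{size} is the number of cuts. Diagrams of constant size can be translated, and combined pointwise, in $\Oh(1)$ time.

A \emph{trapezoid} is a set
\[\{(x,x+\ell):\ell_1\le\ell\le\ell_2,\ \lo(\ell)\le x\le\hi(\ell)\},\]
where each of $\lo,\hi$ has the form $\ell\mapsto c$ or $\ell\mapsto c-\ell$, and $\lo\le\hi$ on $[\ell_1,\ell_2]$.

\begin{lemma}[Simplification]\label{lem:simplify}
Let $f$ be equal to $\bot$ at all but finitely many points, and suppose that $f$ has a diagram of size $c$. Given any diagram of $f$ of size $m$, in time polynomial in $m$ we can compute a diagram of $f$ of size $\Oh(c^3)$, and a partition of $\{f\ne\bot\}$ into $\Oh(c^3)$ trapezoids on which $f$ is constant.
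\end{lemma}
\begin{proof}
A \emph{breakpoint} of row $\ell$ is an $x$ with $f(x,x+\ell)\ne f(x+1,x+1+\ell)$. A \emph{slab} is a range of rows that have the same sequence of values between breakpoints, and in which, for each $i$, the $i$th breakpoint is a constant or a constant minus $\ell$. A subrange of a slab is a slab.

A diagram of size $m$ gives a partition into $\Oh(m^2)$ slabs. Indeed, cuts $x\le d$ and $y\le d'$ can create breakpoints only at $d$ and $d'-\ell$. Split the rows at every cut on $y-x$, and isolate every row of the form $d'-d$. All rows of a resulting range cross the same faces in the same order.

Start from this partition and merge two adjacent slabs as long as their union is a slab. This can be tested on their first and last rows. In the end, no two adjacent slabs lie together in one slab of the partition given by the diagram of size $c$. Hence $\Oh(c^2)$ slabs remain, and each has at most $c$ breakpoints per row. We take a cut for every slab boundary and for every breakpoint of a slab. The trapezoids are the parts of slabs between consecutive breakpoints.
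\end{proof}

\section{The Structure of Inner Covers}\label{sec:structure}
The \emph{scale} of a nonempty string $C$ is the power of two $L$ with $L\le|C|<2L$. A string $C$ of scale $L$ is
\begin{itemize}
\item an \emph{inner cover} of $X$ if it occurs in $X$ and its occurrences cover all positions in $[2L,|X|-2L)$;
\item \emph{sparse} if $\per(C)>L/4$;
\item a \emph{base} if $3\per(C)\le|C|<4\per(C)$.
\end{itemize}
Every seed is an inner cover. An inner cover occurs within the first $4L$ letters of $X$, and within the last $4L$ letters. Every string with $|C|<4\per(C)$ is sparse; in particular, so is every base.

Bases will represent the highly periodic seeds. For a base $C$, a \emph{$C$-run} of $X$ is a maximal fragment with period $\per(C)$ that contains an occurrence of $C$. The occurrences of $C$ in it form a progression with difference $\per(C)$, and their number is the \emph{weight} of the run. A run is \emph{enclosed} if it touches neither end of $X$. Let $\mu_X(C)$ be the least weight of an enclosed $C$-run, or $\infty$ if there is none.

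Define a function $f_{X,L}$ on $\mathbb Z^2$ as follows. If $C=X[x\dd y)$ is a sparse inner cover of $X$ of scale $L$ and $y\le4L$, then $f_{X,L}(x,y)$ is $\mu_X(C)$ when $C$ is a base, and $0$ otherwise. At all other points the value is $\bot$. The goal of this section is to show that $f_{X,L}$ has a diagram of constant size. We fix $X$ and $L$, and put $\eta=L/100$.

\subsection{Cells}
A \emph{cell} is given by a fragment $K=X[x_0\dd y_0)$ with $\per(K)>L/4$, called its \emph{core}, and integers $0\le u^*,v^*\le\eta$. Its \emph{members} are the fragments of scale $L$ of the form
\[C=X[x_0-u\dd y_0+v),\qquad 0\le u\le u^*,\quad 0\le v\le v^*.\]
We consider only nonempty cells, so $k=|K|$ satisfies $98\eta\le k<200\eta$. Upper and lower bounds on $u$, $v$ and $u+v$ are expressed by cuts. Occurrences of $K$ are more than $25\eta$ apart. For a member $C$, let
\[\Occ(C)=\{t: C\text{ occurs in $X$ at position }t-u\}.\]
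This is a set of occurrences of $K$. The occurrence of $C$ that corresponds to $t$ is the member shifted by $t-x_0$, an amount that does not depend on the member.

\begin{lemma}\label{lem:cells}
The sparse fragments $X[x\dd y)$ of scale $L$ with $y\le4L$ can be partitioned into $\Oh(1)$ cells in $\Oh(1)$ steps.
\end{lemma}
\begin{proof}
Take all fragments of scale $L$ with $y\le4L$. Round $x$ up and $y$ down to multiples $x_0,y_0$ of $\lfloor\eta\rfloor+1$, and group the fragments by the result. There are $\Oh(1)$ groups. If $K=X[x_0\dd y_0)$ has $\per(K)>L/4$, the group is a cell, and all members of a cell are sparse.

Otherwise extend $K$ to a maximal fragment $X[l\dd r)$ with period $\per(K)$. The fragments of the group that lie inside it are not sparse. Those with $x<l$ form a cell with core $X[l-1\dd y_0)$. Those with $x\ge l$ and $y>r$ form a cell with core $X[x_0\dd r+1)$. By Observation~\ref{obs:per}(c), both cores have smallest period greater than $98\eta-25\eta>L/4$. Lemma~\ref{lem:periods} and LCE queries implement this.
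\end{proof}

\begin{lemma}[Local matching]\label{lem:local}
For a cell, each of the following functions of a member $C$ has a diagram of size $\Oh(1)$ that can be computed in $\Oh(1)$ steps.
\begin{enumerate}[(a)]
\item The set of $t\in\Occ(C)$ whose occurrence of $C$ lies in a given fragment of length $\Oh(L)$.
\item Whether $C$ is a base. Moreover, every base in the cell has smallest period $\per(K)$.
\item For a given $t$, if $C$ is a base and $t\in\Occ(C)$, the weight of the $C$-run that contains this occurrence. The run itself does not depend on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The fragment contains $\Oh(1)$ occurrences of $K$, and IPM queries find them. For each, two LCE queries give the largest $u$ and the largest $v$ for which it extends within the fragment.

(b) Let $C$ be a base and $p=\per(C)>25\eta$. Then $k\ge3p-2\eta\ge2p$, so $\per(K)=p$. Hence bases exist only if $p=\per(K)\le k/2$. They are then the members that lie in the maximal extension of $K$ with period $p$ and have length in $[3p,4p)$.

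(c) The run is the maximal extension $X[l\dd r)$ of $X[t\dd t+k)$ with period $p$. Its weight is
\[\lfloor(t-u-l)/p\rfloor+\lfloor(r-t-k-v)/p\rfloor+1.\]
As $u,v<p$, each floor takes at most two values.
\end{proof}

\subsection{Inner Covers Have Few Sets of Occurrences}
Different members of a cell may use different occurrences of the core, and $X$ may contain arbitrarily many of these. The next lemma shows that, for inner covers, only a constant number of choices arise.

\begin{lemma}\label{lem:few}
As $C$ ranges over the members of a cell that are inner covers of $X$, the set $\Occ(C)$ takes $\Oh(1)$ values.
\end{lemma}
\begin{proof}
Assume $\eta\ge1$, since otherwise the cell has one member. Let $p=\per(K)>25\eta$. Below, $C$ is always a member that is an inner cover. A \emph{gap} is the distance between two consecutive occurrences of $K$. An occurrence $t$ of $K$ is \emph{central} if $3L\le t\le|X|-4L$; only $\Oh(1)$ occurrences are not central. We say that $C$ \emph{skips} $t$ if $t$ is central and $t\notin\Occ(C)$.

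\medskip\noindent\textbf{Step 1: skipped occurrences are isolated.}
We claim that if $C$ skips $t$, then the neighbouring occurrences $t^-<t<t^+$ of $K$ satisfy
\begin{equation}\label{eq:iso}
t^-,t^+\in\Occ(C),\qquad t^+-t^-\le k+u+v.
\end{equation}
An occurrence of $C$ covering position $2L$ has its core before $t$. One covering position $|X|-2L-1$ has its core after $t$. All positions between them are covered, so there are consecutive elements $s<t<s'$ of $\Occ(C)$ with $s'-s\le|C|\le k+2\eta$.

Suppose that there are at least three gaps between $s$ and $s'$. Each is then at most $k+2\eta-2p\le k-p$, and hence a multiple of $p$ by Observation~\ref{obs:per}(a). Thus $X[s\dd s'+k)$ has period $p$, and $s\equiv t\equiv s'\pmod p$. Since $u,v<p$, the $u$ letters before $t$ equal those before $s'$, and the $v$ letters from $t+k$ on equal those from $s+k$ on. So $t\in\Occ(C)$, a contradiction. This proves~\eqref{eq:iso}.

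Call a proper border of $K$ \emph{long} if its length is at least $23\eta$. By~\eqref{eq:iso}, each gap $d$ adjacent to a skipped occurrence is at most $k+2\eta-p$. So $k-d$ is the length of a long border.

\medskip\noindent\textbf{Step 2: it suffices to bound the number of gap values.}
Let $\Gamma$ be the set of values of the gaps adjacent to occurrences skipped by some $C$. If the gaps before and after an occurrence $t$ are $d,d'\in\Gamma$, call $(d,d')$ its \emph{type}. Both neighbours of $t$ then overlap it and extend beyond it by more than $\eta$ letters. Hence the type determines the $\lfloor\eta\rfloor$ letters on either side of the occurrence, and $C$ skips all central occurrences of a type or none of them. Therefore $\Occ(C)$ is determined by its non-central elements and by the set of types that $C$ skips. It suffices to prove that $|\Gamma|=\Oh(1)$.

Call a long border \emph{flexible} if it has a period at most $5\eta$, and \emph{rigid} otherwise. A gap $d$ is flexible if $K$ has a flexible border of length $k-d$. The difference between the lengths of two borders is a period of the longer one. So the lengths of rigid borders are more than $5\eta$ apart, and there are at most $40$ of them. This proves the lemma for cores with no flexible border.

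\medskip\noindent\textbf{Step 3: members that break the short period.}
Now suppose that $K$ has a flexible border, and let $H=\lceil23\eta\rceil$. By Observation~\ref{obs:per}(b), all flexible borders, and the prefix and suffix of $K$ of length $H$, have the same smallest period $q\le5\eta$. By Observation~\ref{obs:per}(a), all flexible gaps are congruent modulo $q$.

Let $u_0\le u^*$ be largest such that $X[x_0-u_0\dd x_0+H)$ has period $q$. The members with $u>u_0$, if any, form a cell with core $X[x_0-u_0-1\dd y_0)$. By Observation~\ref{obs:per}(c), the length-$H$ prefix of this core has smallest period greater than $H-1-q>5\eta$. So this core has no flexible border, and Step 2 applies to its cell. Changing the core only shifts the sets $\Occ(C)$. Define $v_0$ symmetrically and treat the members with $v>v_0$ in the same way.

We may thus assume $u^*=u_0$ and $v^*=v_0$. Let $m$ and $m'$ be the lengths of the longest prefix and the longest suffix of $K$ with period $q$. They are less than $k$, because $p>q$. Every member has period $q$ on its first $u+m$ letters and on its last $m'+v$ letters.

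\medskip\noindent\textbf{Step 4: flexible gaps.}
Let $s<t$ be consecutive occurrences of $K$ with a flexible gap $d=t-s$. We claim that
\begin{align}
s\in\Occ(C)&\implies k-m+v\le d,\label{eq:used}\\
C\text{ skips }t&\implies k-m+v\le d<k-m+v+q,\label{eq:skipt}\\
C\text{ skips }s&\implies k-m'+u\le d<k-m'+u+q.\label{eq:skips}
\end{align}
Put $e=t+m$, so that $X[e]\ne X[e-q]$. If $s\in\Occ(C)$, then $X[s+k-m'\dd s+k+v)$ has period $q$. Since $k-d\le m'$, this fragment starts no later than $t\le e-q$. It therefore cannot contain position $e$. So $s+k+v\le e$, which is~\eqref{eq:used}.

If $C$ skips $t$, then $s,t^+\in\Occ(C)$ by~\eqref{eq:iso}, which gives the lower bound in~\eqref{eq:skipt}. The fragment $X[t^+-u\dd t^++m)$ has period $q$, and $t^++m>e$, so $t^+-u>e-q$. Also $t^+-u\le s+k+v$ by~\eqref{eq:iso}. Together these give the upper bound. Statement~\eqref{eq:skips} is the mirror image of~\eqref{eq:skipt}.

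Let $F$ be the set of values of the flexible gaps that follow central occurrences. It does not depend on $C$. Suppose that $C$ skips an occurrence preceded by a flexible gap $d$, and take any $d^*\in F$ with $d^*<d$. By~\eqref{eq:skipt},
\[d^*\le d-q<k-m+v.\]
By~\eqref{eq:used}, $C$ skips a central occurrence followed by the gap $d^*$. So $d^*$ lies in the interval in~\eqref{eq:skips}, which contains just one number from each residue class modulo $q$. Hence at most one element of $F$ is smaller than $d$.

It follows that $d$ is one of the two smallest elements of $F$, or is a gap that follows a non-central occurrence. This leaves $\Oh(1)$ values of $d$ over all $C$. The same holds, by symmetry, for flexible gaps that follow a skipped occurrence. Thus $|\Gamma|=\Oh(1)$.
\end{proof}

\subsection{The Structure Theorem}
\begin{theorem}\label{thm:structure}
There is an absolute constant $c_0$ such that, for every string $X$ and every scale $L$, the function $f_{X,L}$ has a diagram of size at most $c_0$.
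\end{theorem}
\begin{proof}
Take the cuts that bound the cells of Lemma~\ref{lem:cells} and the cuts that separate the bases in them. For each cell and each of the $\Oh(1)$ sets $O$ of Lemma~\ref{lem:few}, we add cuts that decide two conditions on a member $C$.

The first is $O\subseteq\Occ(C)$. It amounts to one upper bound on $u$ and one on $v$.

The second is that the intervals $[t-u,t+k+v)$ for $t\in O$ cover $[2L,|X|-2L)$. It is void if $|X|\le4L$. Otherwise it says that $\min O-u\le2L$, that $\max O+k+v\ge|X|-2L$, and that for all consecutive $t<t'$ in $O$,
\[t'-t\le k+u+v\quad\text{or}\quad t'-u\le2L\quad\text{or}\quad t+k+v\ge|X|-2L.\]
If $t$ and $t'$ are central, the last two options are impossible. All such pairs together give a single lower bound on $u+v$, and there are $\Oh(1)$ other pairs. So we have added $\Oh(1)$ cuts.

Let $C,C'$ be members in one face, with $C$ an inner cover. Both conditions hold for $C$ with $O=\Occ(C)$, so they hold for $C'$. Hence $C'$ is an inner cover and $\Occ(C)\subseteq\Occ(C')$. By symmetry the two sets are equal. Finally, an occurrence of a base lies in a run with period $\per(K)$ exactly when its core does. So the runs of a base and their weights are determined by its set $\Occ$, and $f_{X,L}$ is constant on the face.
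\end{proof}

\section{Summary of a Concatenation}\label{sec:concat}
Let $c_1=\Oh(c_0^3)$ be the size guaranteed by Lemma~\ref{lem:simplify} for $c=c_0$. A \emph{summary} of $X$ consists of a diagram of $f_{X,L}$ of size at most $c_1$ for each scale $L\le|X|$. Its coordinates are relative to the start of $X$, so it stays valid when $X$ moves or its surroundings change.

\begin{lemma}\label{lem:concat}
Let $X=YZ$ be a fragment of the text. From summaries of $Y$ and $Z$ we can compute a summary of $X$ in $\Oh(\log|X|)$ steps.
\end{lemma}
\begin{proof}
Fix a scale $L$. Call $Y$ or $Z$ a \emph{large part} if it is longer than $4L$. Let $W$ be the fragment of $X$ formed by its positions in $[|Y|-4L,|Y|+4L)$. A factor $C$ of $X$ of scale $L$ is an inner cover of $X$ if and only if
\begin{enumerate}[(i)]
\item it is an inner cover of each large part, and
\item its occurrences in $W$ cover $[2L,|X|-2L)\cap[|Y|-2L,|Y|+2L)$.
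\end{enumerate}
This is because an occurrence covering a position stays within distance less than $2L$ of it.

Let $C$ be a base. An enclosed $C$-run of $Y$ or $Z$ is an enclosed $C$-run of $X$. Any other enclosed $C$-run of $X$ touches the junction of $Y$ and $Z$. Such a run has an occurrence of $C$ in $W$, because $|C|+\per(C)<4L$. A part that is not large is contained in $W$. Hence $\mu_X(C)$ is the minimum of the values $\mu_V(C)$ over the large parts $V$, and of the weights of the enclosed $C$-runs of $X$ with an occurrence of $C$ in $W$.

Consider a cell from Lemma~\ref{lem:cells}. Apply Lemma~\ref{lem:local} to $W$ and to the first $4L$ letters of each large part. On each resulting face, condition (ii) and the relevant runs and weights are constant. If the members of a face do not occur in the first $4L$ letters of a large part $V$, they violate (i). Otherwise they all occur there at a common shift, and a translate of the diagram of $f_{V,L}$ gives condition (i) for $V$ and the value $\mu_V(C)$.

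In $\Oh(1)$ steps we obtain a diagram of $f_{X,L}$ whose size is bounded by a function of $c_1$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:simplify}, we can reduce its size to at most $c_1$ in $\Oh(1)$ time.
\end{proof}

\section{Answering Seed Queries}\label{sec:queries}
In this section $S$ is a fragment with a known summary, and $n=|S|$.

\subsection{Candidates}
A \emph{candidate} is a sparse inner cover of $S$ that is a quasiseed. Every sparse seed is a candidate. For a candidate $C$, let $\delta$ be the distance from its first to its last occurrence. If $C$ is a base, let $w_1$ and $w_2$ be the weights of the first two $C$-runs, and let $\delta'$ be the distance between the first occurrences of $C$ in them. If there is only one run, put $w_2=\delta'=0$.

\begin{lemma}\label{lem:cand}
In $\Oh(1)$ steps per scale, the leftmost occurrences of the candidates of that scale can be partitioned into $\Oh(1)$ trapezoids with constant $\delta$. Each trapezoid either has no bases, or consists of bases with constant $\per(C)$, $\mu_S(C)$, $w_1$, $w_2$ and $\delta'$.
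\end{lemma}
\begin{proof}
The first and last occurrences of an inner cover of scale $L$ lie within the first and last $4L$ letters of $S$. A hole between two consecutive occurrences avoids $[2L,n-2L)$, so both occurrences lie in one of these two fragments. Thus Lemma~\ref{lem:local}(a), applied to them for each cell and combined with the summary, selects the leftmost occurrences of candidates and gives $\delta$.

For a base, the first run is the one that contains the member itself. Let it be $S[l\dd r)$. The last occurrence in it starts after $r-3L$. Since $C$ is a quasiseed, the next occurrence, if any, lies within positions $[r-3L,r+2L)$. So Lemma~\ref{lem:local} also gives $w_1$, $w_2$ and $\delta'$. Lemma~\ref{lem:simplify} yields the trapezoids.
\end{proof}

\subsection{The Ends of the String}
For $1\le\ell\le n$, let $A(\ell)$ and $B(\ell)$ be the lengths of the longest prefix and the longest suffix of $S$ that have a period at most $\ell$. Both functions are nondecreasing. Put
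\[a(\ell)=A(\ell)-\ell,\qquad b(\ell)=B(\ell)-\ell.\]
Consider a trapezoid from Lemma~\ref{lem:cand}, and let $N=n-\delta$. By Lemma~\ref{lem:seed}, its point $(x,x+\ell)$ is a seed exactly when
\begin{equation}\label{eq:row}
x\le a(\ell)\quad\text{and}\quad N-\ell-x\le b(\ell).
\end{equation}
So the seeds in one row form an interval. The difficulty is to find the first row in which this interval is nonempty, since $a$ and $b$ are not monotone.

Let $z(\pi)$ be the length of the longest common prefix of $S$ and $S[\pi\dd n)$. Then $A(\ell)=\max_{1\le\pi\le\ell}(\pi+z(\pi))$. The next lemma is a standard use of periodicity.

\begin{lemma}\label{lem:profile}
Given $s\ge1$ and an interval of $\Oh(s)$ integers, in $\Oh(1)$ steps its elements $\pi$ with $z(\pi)\ge s$ can be partitioned into $\Oh(1)$ arithmetic progressions, on each of which $z(\pi)$ or $\pi+z(\pi)$ is constant.
\end{lemma}
\begin{proof}
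These $\pi$ are occurrences of $S[0\dd s)$, and IPM queries return them as $\Oh(1)$ progressions. Take one with at least two terms and difference $q<s$. Its occurrences lie in one maximal fragment $S[l\dd e)$ with period $q$. Let $m$ be the length of the longest prefix of $S$ with period $q$. Then $z(\pi)=m$ if $e-\pi>m$, and $z(\pi)=e-\pi$ if $e-\pi<m$. At most one term remains.
\end{proof}

\begin{lemma}\label{lem:ab}
The value $a(\ell)$ can be computed in $\Oh(\log n)$ steps. Given $\ell$ and $\theta$, the least $\ell'\ge\ell$ with $a(\ell')\ge\theta$, if any, can be found with $\Oh(\log n)$ steps and one occurrence query. The same holds for $b$.
\end{lemma}
\begin{proof}
Since $A(\ell)\ge\ell$, only the $\pi$ with $z(\pi)\ge\ell-\pi+1$ matter. For $s=1,2,4,\ldots$ apply Lemma~\ref{lem:profile} to those with $s\le\ell-\pi+1<2s$, and evaluate $\pi+z(\pi)$ at the last term of each progression.

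For the second claim, note that $a(i)=\max(a(i-1)-1,z(i))$. So if $a(\ell)<\theta$, the answer is the first occurrence of $S[0\dd\theta)$ at a position greater than $\ell$.
\end{proof}

\begin{lemma}\label{lem:first}
Given a trapezoid from Lemma~\ref{lem:cand} and a range of its rows, we can find the first of these rows that contains a seed with $\Oh(\log^2n)$ steps and $\Oh(\log n)$ occurrence queries.
\end{lemma}
\begin{proof}
Put $\lo'(\ell)=N-\ell-\hi(\ell)$. On the rows of the trapezoid, $\lo$ and $\lo'$ are nonnegative and their sum is at most $N-\ell$. By~\eqref{eq:row}, row $\ell$ contains a seed if and only if $a(\ell)\ge\lo(\ell)$, $b(\ell)\ge\lo'(\ell)$ and $a(\ell)+b(\ell)\ge N-\ell$.

If $\lo$ is constant, call its value $\alpha$. Otherwise $\lo(\ell)=c-\ell$, and the first condition says $A(\ell)\ge c$, that is, $\ell\ge\per(S[0\dd c))$. We then restrict the range of rows accordingly and put $\alpha=0$. Define $\beta$ from $\lo'$ in the same way. We now seek the first row of the range with
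\begin{equation}\label{eq:good}
a(\ell)\ge\alpha,\qquad b(\ell)\ge\beta,\qquad a(\ell)+b(\ell)\ge N-\ell,
\end{equation}
and all rows of the range satisfy
\begin{equation}\label{eq:range}
\ell\le N-\alpha-\beta.
\end{equation}

Row $N$, if it is in the range, satisfies~\eqref{eq:good}. Split the other rows into $\Oh(\log n)$ blocks by the condition $2s-1\le N-\ell<4s-1$, for $s=1,2,4,\ldots$ A solution in a block has $a(\ell)\ge s$ or $b(\ell)\ge s$. The procedure below returns only solutions, and it returns one that is no later than any solution in the block with $a(\ell)\ge s$. We run it and its mirror image on every block and take the minimum.

\medskip\noindent\textbf{Witnesses.}
Let the block be $[\ell_1,\ell_2]$. The \emph{witnesses} are the pair $(\ell_1,A(\ell_1))$ and the pairs $(\pi,\pi+z(\pi))$ with $\ell_1<\pi\le\ell_2$ and $z(\pi)\ge s$. A witness $(\pi,E)$ \emph{certifies} a row $\ell$ of the block if
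\[\pi\le\ell\le E-\alpha\quad\text{and}\quad b(\ell)\ge\max(\beta,N-E).\]
A certified row satisfies~\eqref{eq:good}, because $a(\ell)\ge E-\ell$. Conversely, let $\ell$ be a solution with $a(\ell)\ge s$, and write $A(\ell)=\pi+z(\pi)$ with $\pi\le\ell$. If $\pi\le\ell_1$, then $A(\ell)=A(\ell_1)$ and the first witness certifies $\ell$. Otherwise $z(\pi)\ge a(\ell)\ge s$, and $(\pi,A(\ell))$ is a witness that certifies $\ell$.

Lemma~\ref{lem:ab} finds the first row certified by a given witness. It remains to choose $\Oh(1)$ witnesses among which one certifies the earliest certified row.

\medskip\noindent\textbf{Choosing the witnesses.}
We keep the first witness and partition the others by Lemma~\ref{lem:profile}. In a progression with constant $E$, the first term suffices.

Consider a progression with $z(\pi)=z$ constant. If $z<\alpha$, it certifies nothing, so let $z\ge\alpha$. Let $\ell^*$ be the least $\ell\ge1$ with $B(\ell)\ge N-z$. This is the smallest period of the suffix of length $N-z$, or $1$ if $N\le z$. A row $\ell$ certified by a term $\pi$ has $B(\ell)\ge\ell+N-\pi-z\ge N-z$, so $\ell\ge\ell^*$. Among the terms below $\ell^*$, the last one therefore suffices, as it has the largest $E$.

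Among the other terms the first one, $\pi_1$, suffices. Indeed, let $E_1=\pi_1+z$. If $N-E_1\ge\beta$, then $\pi_1$ certifies row $\pi_1$, because $b(\pi_1)\ge N-z-\pi_1=N-E_1$. Later terms certify only later rows. If $N-E_1<\beta$, then by~\eqref{eq:range} every row satisfies $\ell<E_1-\alpha$. So $\pi_1$ certifies every row $\ell\ge\pi_1$ with $b(\ell)\ge\beta$, and these include all rows certified by later terms.

Each block thus costs $\Oh(\log n)$ steps and $\Oh(1)$ occurrence queries.
\end{proof}

\subsection{Highly Periodic Seeds}
For a base $C$ with $p=\per(C)$ and for $j\ge1$, let $C^{(j)}$ be the extension of $C$ by $jp$ letters that keeps the period $p$. The string $C$ is a border and a cover of $C^{(j)}$. Every string $D$ with $|D|\ge4\per(D)$, and so every string that is not sparse, has this form. The next lemma adapts to seeds the treatment of periodic covers in~\cite{CIRRSWZ20,RZ24}.

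\begin{lemma}\label{lem:pump}
The string $C^{(j)}$ is a seed of $S$ if and only if $C$ is a seed of $S$ and
\[j<J:=\min\bigl(\mu_S(C),\max(w_1,w_2)\bigr).\]
Its leftmost occurrence then starts where that of $C$ does if $j<w_1$, and $\delta'$ positions later otherwise.
\end{lemma}
\begin{proof}
Put $D=C^{(j)}$. The occurrences of $D$ correspond to $j+1$ consecutive occurrences of $C$ in one $C$-run. This gives the last sentence.

Suppose that $D$ is a seed, so it covers a superstring $S'$ of $S$. Then $C$ is a seed too. Let $R=S[l\dd r)$ be an enclosed $C$-run; it is also maximal in $S'$. An occurrence of $D$ in $S'$ that covers position $l+p$ of $S$ shares at least $p$ positions with $R$. Their union has period $p$, so the occurrence lies in $R$. Hence $j<\mu_S(C)$. If there are at least three $C$-runs, the second is enclosed and $j<w_2$. Otherwise $j<\max(w_1,w_2)$ because $D$ occurs in $S$.

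Conversely, let $C$ be a seed and $j<J$. Then $D$ occurs in $S$, and we show that every copy of $C$ is contained in a copy of $D$. If the copy hangs over the left end, or lies in a run that touches the left end, align $D$ with its right endpoint. The right end is symmetric. Any other copy lies in an enclosed run, whose weight is at least $j+1$.
\end{proof}

\subsection{Main Query Algorithm}
\begin{theorem}\label{thm:query}
For every string $S$ and length $\ell$, the set $\Seeds(S,\ell)$ is a union of $\Oh(1)$ intervals. Given a summary of $S$, it can be computed in $\Oh(\log^2n)$ steps, and $\NextSeed(S,\ell)$ can be computed with $\Oh(\log^3n)$ steps and $\Oh(\log^2n)$ occurrence queries.
\end{theorem}
\begin{proof}
Compute the $\Oh(\log n)$ trapezoids of Lemma~\ref{lem:cand}. On a trapezoid of bases, $p=\per(C)$ and $J$ are constant.

For $\Seeds(S,\ell)$, condition~\eqref{eq:row} gives the sparse seeds as one interval for each of the $\Oh(1)$ trapezoids that meet row $\ell$. For each trapezoid of bases, put $j=\lfloor\ell/p\rfloor-3$. If $1\le j<J$, take the interval of seeds in its row $\ell-jp$ and shift it as in Lemma~\ref{lem:pump}. This gives all seeds of length $\ell$ with smallest period at most $\ell/4$. Each trapezoid costs $\Oh(\log n)$ steps.

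Only $\Oh(1)$ of the latter intervals are nonempty. Indeed, every seed of length $\ell$ occurs at a position in $[0,\ell)$. Two fragments of length $\ell$ that start in the same half of this range overlap by at least $\ell/2$. If their smallest periods are at most $\ell/4$, these are equal by Observation~\ref{obs:per}(b). So at most two values of $p$ contribute, and for each of them row $\ell-jp$ meets $\Oh(1)$ trapezoids.

For $\NextSeed(S,\ell)$, apply Lemma~\ref{lem:first} to the rows at least $\ell$ of every trapezoid. This handles the sparse seeds. For a trapezoid of bases, the length of $C^{(j)}$ lies in $[(j+3)p,(j+4)p)$. Hence it suffices to try $j_0=\max(1,\lfloor\ell/p\rfloor-3)$ and $j_0+1$. For each of these values $j$ that is less than $J$, find the first row at least $\ell-jp$ with a seed, and add $jp$. Return the least length found. Lemma~\ref{lem:first} is used $\Oh(\log n)$ times.
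\end{proof}

\section{Dynamic and Compressed Texts}
From now on $n$ refers to the text again.

\begin{theorem}\label{thm:dynamic}
After $\Ot(n)$-time preprocessing, a text can be maintained under insertions, deletions and substitutions of letters in $\Ot(1)$ time per update, so that $\Seeds$ and $\NextSeed$ queries on any factor take $\Ot(1)$ time.
\end{theorem}
\begin{proof}
Maintain the structures of Lemmas~\ref{lem:pillar}(b) and~\ref{lem:occ}. Keep also an AVL tree whose leaves are the letters of the text. Each node stores the length and a summary of the string below it. An update, with its rotations, changes $\Oh(\log n)$ nodes. We recompute their summaries bottom-up by Lemma~\ref{lem:concat}, in $\Oh(\log^2n)$ steps. The initial text is built by $n$ insertions.

A query factor is a concatenation of the strings of $\Oh(\log n)$ nodes. We merge their summaries from left to right, in $\Oh(\log^2n)$ steps, and apply Theorem~\ref{thm:query}.
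\end{proof}

In a static text a step takes $\Oh(1)$ time. An occurrence query takes $\Oh(\log n)$ time, by binary search in the suffix array and a range successor or predecessor query in its wavelet tree~\cite{GNP12}. The summaries occupy $\sum_i\Oh((i+1)n/2^i)=\Oh(n)$ words. So in the setting of~\cite{CIRRSWZ20} we use $\Oh(n)$ space and $\Oh(n\log n)$ preprocessing time, and answer both queries in $\Oh(\log^3n)$ time.

\begin{theorem}\label{thm:slp}
Let $T$ be given by an SLP of size $g$. After $\Ot(g)$-time preprocessing, a $\Seeds$ query on any factor takes $\Ot(1)$ time and a $\NextSeed$ query takes $\Ot(g)$ time. In particular, all shortest seeds of $T$ can be computed in $\Ot(g)$ time.
\end{theorem}
\begin{proof}
Convert the SLP into one of size $\Oh(g\log n)$ and depth $\Oh(\log n)$~\cite{Ryt03}, and apply Lemma~\ref{lem:pillar}(c). Identify each nonterminal with one fragment that it generates, and compute all summaries bottom-up. Any factor is a concatenation of the strings of $\Oh(\log n)$ nonterminals, so its summary takes $\Ot(1)$ time.

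For an occurrence query with pattern $P$, note that the leftmost and rightmost occurrences of $P$ in $YZ$ follow from those in $Y$ and $Z$ and one IPM query at the junction. We compute them for all nonterminals and then for the queried fragment, in $\Ot(g)$ time. Theorem~\ref{thm:query} completes the proof.
\end{proof}

A \emph{cut-and-paste} update moves a fragment of the text to another place.

\begin{theorem}\label{thm:cut}
Under edits and cut-and-paste, updates and $\Seeds$ queries can be supported in $\Ot(1)$ time. $\NextSeed$ queries can be supported in $\Ot(\sqrt n)$ time, with $\Ot(\sqrt n)$ amortized update time.
\end{theorem}
\begin{proof}
A cut-and-paste amounts to $\Oh(1)$ splits and joins, which change $\Oh(\log n)$ nodes of the AVL tree. Lemma~\ref{lem:pillar}(b) supports it as well. As $\Seeds$ needs no occurrence queries, the first claim follows.

For the second claim, take a snapshot $T_0$ of the text after every $\lceil\sqrt n\rceil$ updates. Keep it in the collection of Lemma~\ref{lem:pillar}(b), and build its suffix array and wavelet tree. The current text is a concatenation of $\Oh(\sqrt n)$ pieces, each a fragment of $T_0$ or a single letter. To answer an occurrence query, find the suffix array range of the pattern by binary search with LCE queries. Then ask one range successor or predecessor query per piece and one IPM query per junction. This takes $\Ot(\sqrt n)$ time.
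\end{proof}

\begin{corollary}
In each of the three settings above, all covers of a factor can be reported, as $\Oh(\log n)$ progressions of lengths, in $\Ot(1)$ time and with no occurrence queries.
\end{corollary}
\begin{proof}
A border of $S$ of length $\ell$ is a cover exactly when $0\in\Seeds(S,\ell)$. Among the borders with lengths in $[2^i,2^{i+1})$, each covers all longer ones. So the covers form an initial part of the progression from Lemma~\ref{lem:periods}, and binary search finds it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In the OMv problem, an $m\times m$ Boolean matrix $M$ is given. Then $m$ Boolean vectors $u$ arrive, and each Boolean product $u^\top M$ must be output before the next vector is seen. The OMv conjecture~\cite{HKNS15} states that total time $\Oh(m^{3-\varepsilon})$ is impossible for every $\varepsilon>0$. Allowing polynomial preprocessing of $M$ gives an equivalent conjecture~\cite{HKNS15}. Both our reductions use texts of the following shape.

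\begin{lemma}\label{lem:gadget}
Let $T=PX\#X$, where $P$ and $X$ are nonempty, $\#$ does not occur in $PX$, and the last letter of $X$ occurs in $PX$ only once. Let $\lambda(i)$ be the length of the longest prefix of $PX$ that is a suffix of $X[0\dd i)$. The seeds of $T$ other than $T$ are exactly the pairwise distinct strings
\[T[x\dd|PX|+1+i)\qquad\text{with}\quad 0\le i<|X|,\quad|P|\le x\le\lambda(i).\]
\end{lemma}
\begin{proof}
A seed contains $\#$, so it has a single occurrence $T[x\dd y)$, where $x\le|PX|$ and $y=|PX|+1+i$ for some $0\le i\le|X|$. By Lemma~\ref{lem:seed}, such a fragment is a seed exactly when $T[0\dd y)$ has a proper border of length at least $x$ and $T[x\dd|T|)$ has one of length at least $|X|-i$. These borders cannot contain $\#$. So the first condition is $x\le\lambda(i)$. As $\lambda(|X|)=0$, the case $i=|X|$ gives only $T$.

If $i<|X|$, the second border is nonempty and ends with the last letter of $X$. It must therefore be $T[x\dd|PX|)$, which is a suffix of $X$ exactly when $x\ge|P|$. It is then long enough, because $x\le\lambda(i)\le i$.
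\end{proof}

\begin{theorem}\label{thm:lbcut}
Assume the OMv conjecture and let $\varepsilon>0$. No data structure with polynomial preprocessing supports substitutions, cut-and-paste, and queries for the length of the shortest seed of the whole text in $\Oh(n^{1/2-\varepsilon})$ amortized time per operation, even over a constant alphabet.
\end{theorem}
\begin{proof}
Encode column $j$ by the string $P_j$ consisting of $j$ in binary, with $\lceil\log(m+1)\rceil$ digits, and a separator. Let $R_r$ be the concatenation of the $P_j$ with $M[r][j]=1$. Let $X=\mathtt{s}\,Y\,\mathtt{e}$, where $\mathtt s,\mathtt e$ are new letters and $Y$ is the concatenation of $R_1,\ldots,R_m$ in some order. The text is $P_jX\#X$, so $n=\Oh(m^2\log m)$.

The string $P_j\mathtt s$ does not occur in $X$. So $\lambda(i)\le|P_j|$, with equality exactly when $X[0\dd i)$ ends with $P_j$. By Lemma~\ref{lem:gadget}, the shortest seed has length $|X|+1+i$ for the least such $i$, and is the whole text if there is none.

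Given $u$, move the strings $R_r$ with $u_r=1$ to the front of $Y$, in both copies of $X$. Then, for each $j$, write $P_j$ at the start of the text and ask a query. We have $(u^\top M)_j=1$ exactly when the first occurrence of $P_j$ in $X$ lies in one of the moved strings. All vectors together take $\Ot(m^2)$ operations, hence $\Ot(m^{3-2\varepsilon})$ time.
\end{proof}

\begin{theorem}\label{thm:lbcount}
Assume the OMv conjecture and let $\varepsilon>0$. No data structure with polynomial preprocessing supports edits and queries for the number of seeds of the whole text in $\Oh(n^{1/4-\varepsilon})$ amortized time per operation, even over a constant alphabet.
\end{theorem}
\begin{proof}
Now let $P_j=\mathtt0^j\mathtt1$, called a \emph{block}, and let $R_r$ be the concatenation of the blocks $P_j$ with $M[r][j]=1$. Put $U=\mathtt{s}\,\mathtt{;}\,R_1\,\mathtt{;}\,R_2\,\mathtt{;}\cdots\mathtt{;}\,R_m\,\mathtt{;}$. For a vector $u$, obtain $U_r$ from $U$ by replacing one separator by a star: the one before $R_r$ if $u_r=1$, and the one after $R_r$ otherwise. Let
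\[X=U\;P_{m+1}U_1\;P_{m+1}U_2\cdots P_{m+1}U_m\;\mathtt e.\]
For $1\le j\le m+1$, let $\nu_j$ be the number of seeds of the text $P_jX\#X$, which has length $\Oh(m^4)$. By Lemma~\ref{lem:gadget},
\[\nu_j=1+\sum_{0\le i<|X|}\max(0,\lambda(i)-|P_j|+1).\]
If $i$ lies $t\ge0$ positions after the start of some $U_r$, and not beyond its star, then $\lambda(i)=|P_j|+t$. These terms do not depend on $j$. Any other term is $1$ if $X[0\dd i)$ ends with a block $P_c$ with $c\ge j$, and is $0$ otherwise, because only the blocks $P_{m+1}$ are followed by $\mathtt s$. So, for $j\le m$, the difference $\nu_j-\nu_{j+1}$ counts the blocks $P_j$ in $U$ and after the star in each $U_r$:
\[\nu_j-\nu_{j+1}=\sum_rM[r][j]+\sum_r\sum_{r'>r}M[r'][j]+\sum_ru_rM[r][j].\]
The first two sums can be precomputed. A vector $u$ needs $\Oh(m)$ substitutions to move the stars, $\Oh(m)$ insertions and deletions of a leading $\mathtt0$, and $m+1$ queries. The total time would be $\Oh(m^{3-4\varepsilon})$.
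\end{proof}

\section{Final Remarks}
Away from the ends of a string, its seeds are described by $\Oh(\log n)$ words, and this description can be composed under concatenation. The lower bounds come entirely from the copies that hang over the ends. We have not optimized the logarithmic factors, and our proof gives a large constant $c_0$. For counting seeds, a gap remains between Theorem~\ref{thm:lbcount} and recomputation in linear time.

\medskip\noindent\textbf{Open problem.}
What is the optimal exponent of the time needed to maintain the number of all seeds of a text under edits?

\end{document}
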